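\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}
\numberwithin{equation}{section}

\title{Cram\'er's theorem on Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an element of the $q$-th Wiener chaos with unit variance and cumulants $\kappa_s$. We determine how far into the tail the law of $F$ remains Gaussian. Let $\Delta$ be the width of the Gaussian regime in Lata{\l}a's tail estimate for $F$. We prove that the tail and the density of $F$ obey Cram\'er's asymptotic formula on the whole range $0\le x\le c\Delta$, with relative error $O(|\kappa_3|(1+x)+\kappa_4(1+x)^2)$. Beyond $C\Delta$, Gaussian behaviour fails even on the logarithmic scale.

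It follows that the ratio of the tails of $F$ to the Gaussian tail tends to one precisely on scales that are small compared with
\[
\min\bigl\{\Delta,\ |\kappa_3|^{-1/3},\ \kappa_4^{-1/4}\bigr\}.
\]
In terms of the fourth cumulant alone, the optimal range for $q\ge3$ is $\kappa_4^{-1/(4q-4)}$. This settles the problem of the optimal range, which the Cram\'er-type bounds of Schulte--Th\"ale and Fang--Koike left open.

The proof iterates the spectral integration by parts of Mansanarez, Poly and Swan about $\Delta^2$ times, which gives an exponentially small remainder. The resulting series is summed with the help of a new estimate for all cumulants up to that order.
\end{abstract}

\maketitle

\section{Introduction}

A central limit theorem controls the absolute error of the Gaussian approximation. It says little about an event whose probability is smaller than that error. For sums, the relative error is described by Cram\'er's theorem \cite{Cra}. Let $S_n$ be the normalized sum of $n$ i.i.d.\ variables with an exponential moment, and let $\tail$ be the standard Gaussian tail. Then
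\begin{equation}\label{eq:cramer}
\frac{\P(S_n>x)}{\tail(x)}=e^{\Lambda_n(x)}\Bigl(1+O\Bigl(\frac{1+x}{\sqrt n}\Bigr)\Bigr),\qquad 0\le x\le c\sqrt n,
\end{equation}
where $\Lambda_n(x)=\kappa_3(S_n)x^3/6+\cdots$ is a series built from the cumulants. Without exponential moments, the range shrinks, because one large summand eventually becomes the cheapest way to make $S_n$ large. The resulting zones of normal convergence were studied by Linnik and others, see \cite{IL}. The following terminology makes sense for any sequence.

\begin{definition}\label{def:scales}
Let $F_n$ be centred random variables with unit variance and let $a_n\to\infty$.
\begin{enumerate}[(i)]
\item $(a_n)$ is a \emph{moderate deviation scale} if $a_n^{-2}\log\P(\pm F_n>ya_n)\to-y^2/2$ for every $y>0$ and both signs.
\item $(a_n)$ is a \emph{normal scale} if, for every $y>0$ and both signs,
\[
\sup_{0\le x\le ya_n}\Bigl|\frac{\P(\pm F_n>x)}{\tail(x)}-1\Bigr|\longrightarrow0 .
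\]
\end{enumerate}
\end{definition}

Property (i) is the moderate deviation principle for $F_n/a_n$ with speed $a_n^2$ and Gaussian rate function. In this article we prove an analogue of \eqref{eq:cramer} on a fixed Wiener chaos $\WW_q$, and we find all scales of both kinds for every sequence in $\WW_q$.

\subsection{Gaussian behaviour on Wiener chaos}

Let $q\ge2$ and let $F=I_q(f)\in\WW_q$ with $\E[F^2]=1$. Write $\kappa_s$ for its cumulants. By the Fourth Moment Theorem \cite{NuP}, $F$ is close to Gaussian exactly when $\kappa_4$ is small. The total variation distance is then of order $|\kappa_3|+\kappa_4$ \cite{NP2015}.

The far tail is governed by other quantities. The kernel $f$ is a symmetric element of $\HH^{\otimes q}$, where $\HH$ is a real separable Hilbert space. For a partition $\JJ=\{J_1,\dots,J_k\}$ of $\{1,\dots,q\}$, set
\[
\|f\|_\JJ=\sup\bigl\{\langle f,u_1\otimes\cdots\otimes u_k\rangle:\ u_i\in\HH^{\otimes J_i},\ \|u_i\|\le1\bigr\}.
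\]
Lata{\l}a \cite{Lat} showed that $-\log\P(|F|>x)$ has the order of $\min_\JJ(x/\|f\|_\JJ)^{2/|\JJ|}$. The partition with one block contributes $x^2$, and it gives the order of the minimum as long as $x$ is below
\begin{equation}\label{eq:Delta}
\Delta=\Delta(F):=\min_{|\JJ|\ge2}\|f\|_\JJ^{-1/(|\JJ|-1)} .
\end{equation}
We will see that $c\,\kappa_4^{-1/(4q-4)}\le\Delta\le C\kappa_4^{-1/2}$. For $q=2$, $\Delta$ is the inverse of the spectral radius of $f$.

Lata{\l}a's estimate has unspecified constants in the exponent, while the fourth moment bounds are silent in the tail. Our aim is an exact asymptotic formula on the whole region between them. For $q\ge3$ the variable $F$ has no exponential moment and its cumulant series diverges, so Cram\'er's change of measure is not available.

\subsection{Main results}

Let $\phi$ be the standard Gaussian density, let $p_F$ be the density of $F$, and put
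\[
\eps(t)=|\kappa_3|\,t+\kappa_4\,t^2 .
\]
One has $\eps(t)\le Ct/\Delta$ for $0\le t\le\Delta$.

\begin{theorem}\label{thm:main}
There exist $\eta,c,C>0$, depending only on $q$, with the following property. Let $F\in\WW_q$ satisfy $\E[F^2]=1$ and $\Delta\ge C$. Set $S=5\lfloor\eta^2\Delta^2\rfloor$ and
\[
\psi(z)=\sum_{s=3}^{S}\frac{\kappa_s}{s!}z^s,\qquad
\Lambda(x)=\min_{-2|x|\le z\le2|x|}\Bigl\{\psi(z)+\frac{(z-x)^2}{2}\Bigr\}.
\]
Then, for $0\le x\le c\Delta$,
\begin{equation}\label{eq:main}
\Bigl|\frac{\P(F>x)}{\tail(x)e^{\Lambda(x)}}-1\Bigr|+\Bigl|\frac{p_F(x)}{\phi(x)e^{\Lambda(x)}}-1\Bigr|\le C\eps(1+x)
\end{equation}
and
\begin{equation}\label{eq:Lambda}
\Bigl|\Lambda(x)-\frac{\kappa_3}{6}x^3-\frac{\kappa_4}{24}x^4\Bigr|\le C\,\frac{x}{\Delta}\,x^2\eps(x).
\end{equation}
\end{theorem}

The function $\Lambda$ is Cram\'er's series for the truncated cumulant generating function. Comparing with \eqref{eq:cramer}, one sees that $\Delta$ replaces $\sqrt n$. The left tail is covered by applying the theorem to $-F$.

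The next statement gives the exact size of the relative error. It also shows that the range in Theorem \ref{thm:main} is optimal, up to a constant factor, for each individual $F$.

\begin{proposition}\label{prop:optimal}
There exist $c,C>0$, depending only on $q$, such that the following holds for all $F\in\WW_q$ with $\E[F^2]=1$.
\begin{enumerate}[(a)]
\item If $C\le a\le c\Delta$, then
\[
c\bigl(|\kappa_3|a^3+\kappa_4a^4\bigr)\le\max_{\pm}\sup_{0\le x\le a}\Bigl|\log\frac{\P(\pm F>x)}{\tail(x)}\Bigr|\le C\bigl(|\kappa_3|a^3+\kappa_4a^4\bigr).
\]
\item If $x\ge\Delta$, then $\P(|F|\ge x)\ge c\,e^{-Cx\Delta}$.
\end{enumerate}
\end{proposition}

Part (b) is a direct consequence of Lata{\l}a's lower bound. Together, the two parts identify all the scales of Definition \ref{def:scales}.

\begin{theorem}\label{thm:zones}
Let $F_n\in\WW_q$ have unit variance and let $a_n\to\infty$.
\begin{enumerate}[(i)]
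\item $(a_n)$ is a moderate deviation scale if and only if $a_n=o(\Delta(F_n))$.
\item $(a_n)$ is a normal scale if and only if
\[
a_n=o\Bigl(\min\bigl\{\Delta(F_n),\ |\kappa_3(F_n)|^{-1/3},\ \kappa_4(F_n)^{-1/4}\bigr\}\Bigr).
\]
\end{enumerate}
\end{theorem}

If only the fourth cumulant is known, the answer is as follows.

\begin{corollary}\label{cor:k4}
Let $\theta_2=1/6$, and let $\theta_q=1/(4q-4)$ for $q\ge3$. For all $F\in\WW_q$ with $\E[F^2]=1$ and all $0\le x\le c\,\kappa_4^{-\theta_q}$,
\[
\Bigl|\frac{\P(F>x)}{\tail(x)}-1\Bigr|\le C\bigl(|\kappa_3|(1+x)^3+\kappa_4(1+x)^4\bigr).
\]
The exponent is optimal: there is a sequence in $\WW_q$ with $\kappa_4(F_n)\to0$ whose normal scales are exactly those with $a_n=o(\kappa_4(F_n)^{-\theta_q})$.
\end{corollary}

\subsection{Comparison with the literature}

To our knowledge, neither a formula such as \eqref{eq:main} up to the scale $\Delta$ nor a description of the normal scales was known for $q\ge3$. The closest works are the following.

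\begin{itemize}
\item Schulte and Th\"ale \cite{ST} bound $|\kappa_s|$ by $C^ss!^{q/2}\kappa_4^{\alpha(q)(s-2)/2}$. Here $\alpha(q)$ is explicit, and $\alpha(q)<1/2$ for $q\ge3$. By the method of cumulants \cite{SS}, they obtain a moderate deviation principle and bounds on the tail ratio in a range of order $\kappa_4^{-\alpha(q)/(2q-2)}$. For $q\ge3$ this is smaller than the range in Corollary \ref{cor:k4}, and it can be much smaller than $\Delta$. The smoothing step of that method would cost a relative error of order $(1+x)/\Delta$ even with our cumulant bounds, and it does not give densities.

\item Fang and Koike \cite{FK} derive Cram\'er-type bounds from $p$-Wasserstein estimates, applying Lata{\l}a's inequality to the carr\'e-du-champ $\Gamma$ of $F$. Up to logarithms, this approach gives a relative error of order $x^2\|\Gamma-q\|_p$ with $p\approx x^2$. That quantity is linear in $\sqrt{\kappa_4}$. In terms of $\kappa_4$ alone it is $x^{2q}\sqrt{\kappa_4}$, which leads to the range $\kappa_4^{-1/(4q)}$. Estimates of this kind are adequate on the logarithmic scale, so the main novelty of Theorem \ref{thm:zones} lies in part (ii).

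\item The rate $|\kappa_3|+\kappa_4$ for absolute errors was found in \cite{BBNP,NP2015}. It was extended to Sobolev norms of densities in \cite{ENP}, and to vectors in \cite{CCL}. Wasserstein rates are studied in \cite{CL}. Proposition \ref{prop:optimal}(a) is the counterpart of that rate for relative errors.

\item Mansanarez, Poly and Swan \cite{MPS} prove Edgeworth expansions in total variation at every fixed order. See \cite{Man} for finite sums of chaoses. The constants are not tracked as functions of the order, and the remainder is a power of $\kappa_4$, so these results do not see events of smaller probability.

Our starting point is the key idea of \cite{MPS}. The map $\varphi\mapsto\varphi(F)$ intertwines the one-dimensional and the infinite-dimensional Ornstein--Uhlenbeck operators, up to a factor $\Gamma-q$. A finite sum of chaoses has finite spectrum, so this relation can be inverted on functions of high Hermite rank. It can then be iterated, with a gain of one factor $\Gamma-q$ at each step. We put this argument in a semigroup form whose cost per step is bounded, and we let the number of steps grow.

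\item Our cumulant estimate uses the forest formula of \cite{BK,AR} and Lata{\l}a's inequality in the form given in \cite{AW}. The control of fluctuations by operator norms of derivatives is in the spirit of \cite{Cha}. The final saddle point computation is classical.
\end{itemize}

\subsection{An illustration: Hermite variations}

Let $(X_i)$ be the unit increments of a fractional Brownian motion with Hurst index $H<1-\frac1{2q}$. Let $F_n$ be the sum $\sum_{i=1}^nH_q(X_i)$, normalized to have unit variance.

\begin{proposition}\label{prop:fbm}
Assume that $H\le1/2$ or $H\ne1-1/q$. Then
\[
\Delta(F_n)\asymp n^{\beta/(2q-2)},\qquad \beta=\min\{1,\ q(2-2H)-1\}.
\]
If $H\le1/2$ and $q\ge3$, the normal scales are exactly those with $a_n=o(n^{1/(2q-2)})$.
\end{proposition}

For $H=1/2$ the summands are independent, and this is Linnik's zone. In that case $\kappa_4\asymp1/n$, so no bound in terms of $\kappa_4$ alone can go beyond the square root of the true range.

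\section{Structure of the paper}

Section \ref{s:prelim} collects notation and known facts, and bounds the derivatives of $F$ in terms of $\Delta$. Section \ref{s:overview} states the two estimates on which the proof rests. They are proved in Sections \ref{s:expansion} and \ref{s:cumulants}, and combined in Section \ref{s:proof} to give Theorem \ref{thm:main}. Appendix \ref{s:optimality} contains the optimality statements, and Appendix \ref{s:fbm} treats Hermite variations.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

\begin{itemize}
\item The letters $c,C$ denote positive constants that depend only on $q$ and may change from line to line.
\item $N$ is a standard Gaussian variable and $\gamma$ is its law. We write $\|X\|_p$ for the $L^p$ norm of a random variable.
\item $H_j$ is the monic Hermite polynomial of degree $j$, and $h_j=H_j/\sqrt{j!}$. A function has \emph{Hermite rank at least} $k$ if it is orthogonal in $L^2(\gamma)$ to $h_0,\dots,h_{k-1}$.
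\item $\mathcal C$ is the space of smooth functions on $\R$ all of whose derivatives have polynomial growth.
\item For a tensor $T$, $\|T\|$ is the Hilbert--Schmidt norm. The injective norm $\|T\|_\inj$ is the norm $\|T\|_\JJ$ for the partition into singletons.
\end{itemize}

\subsection{The Ornstein--Uhlenbeck semigroup on the line}

Let $\LL=\partial^2-y\,\partial$, and for $\rho=e^{-u}$ let
\[
P_u\varphi(y)=\E\bigl[\varphi(\rho y+\sqrt{1-\rho^2}\,N)\bigr].
\]
Then $P_uh_j=\rho^jh_j$ and $P_u\partial^k=e^{ku}\partial^kP_u$. Moreover,
\begin{equation}\label{eq:mehler}
\partial^kP_u\varphi(y)=(e^{2u}-1)^{-k/2}\,\E\bigl[H_k(N)\varphi(\rho y+\sqrt{1-\rho^2}\,N)\bigr].
\end{equation}
If $\varphi\in\mathcal C$ has Hermite rank at least $k$, then Taylor's formula in $\rho$ shows that $|P_u\varphi(y)|\le e^{-ku}Q(y)$ for $u\ge1$, for some polynomial $Q$ depending on $\varphi$.

\begin{lemma}\label{lem:hermite}
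Let $r\ge1$ and $Y(y)=1+|y|/\sqrt r$. Then $|h_l(y)|\le(2Y(y))^j$ whenever $j\ge\max(l,r)$.
\end{lemma}

\begin{proof}
We may assume $l\ge1$. Since $H_l(y)=\E[(y+iN)^l]$ and $\|N\|_l\le\sqrt l$, we have $|H_l(y)|\le(|y|+\sqrt l)^l$. Hence $|h_l(y)|\le e^{l/2}(1+|y|/\sqrt l)^l$. The right-hand side increases with $l$, and at $l=j\ge r$ it is at most $(2Y)^j$.
\end{proof}

\subsection{Wiener chaoses}

We refer to \cite{NP2012,Jan} for the facts in this subsection. Let $D$ be the Malliavin derivative and $L$ the Ornstein--Uhlenbeck operator, which acts as $-k$ on $\WW_k$. Write $\WW_{\le d}=\bigoplus_{k\le d}\WW_k$. Hypercontractivity gives
\begin{equation}\label{eq:hyper}
\|W\|_p\le(p-1)^{d/2}\|W\|_2,\qquad W\in\WW_{\le d},\ p\ge2 .
\end{equation}

From now on $F=I_q(f)$ and $q!\|f\|^2=1$. Put
\[
\Gamma=\|DF\|^2,\qquad\Theta=\Gamma-q,\qquad K=\max_{1\le l<q}\|f\otimes_lf\| .
\]
Then $\Theta\in\WW_{\le2q-2}$ is centred. The product formula gives $c\kappa_4\le K^2\le C\kappa_4$ and $|\kappa_3|\le CK$. By the chain rule and $LF=-qF$,
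\begin{equation}\label{eq:intertwine}
L(\varphi(F))=q\,(\LL\varphi)(F)+\varphi''(F)\,\Theta,\qquad\varphi\in\mathcal C .
\end{equation}

Since $\|f\|\le1$, we have $\Delta\ge1$ and
\begin{equation}\label{eq:norms}
\|f\|_\JJ\le\Delta^{1-|\JJ|}\quad\text{for every partition }\JJ .
\end{equation}
A norm with two blocks is the operator norm of a flattening $M$ of $f$. The corresponding contraction is $MM^*$, and
\[
\|M\|_{\mathrm{op}}^2\le\|MM^*\|\le\|M\|_{\mathrm{op}}.
\]
Merging blocks can only increase $\|f\|_\JJ$. Therefore $\Delta^{2-2q}\le K\le\Delta^{-1}$, and
\begin{equation}\label{eq:k4Delta}
c\,\Delta^{4-4q}\le\kappa_4\le C\Delta^{-2},\qquad|\kappa_3|\le C\sqrt{\kappa_4}\le C\Delta^{-1}.
\end{equation}

We also use the superconvergence theorem of \cite{HMP}. It states that if a sequence in $\WW_q$ converges in law to $\gamma$, then the densities are eventually differentiable, and their derivatives converge uniformly to $\phi'$. Together with the Fourth Moment Theorem and \eqref{eq:k4Delta}, an argument by contradiction gives
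\begin{equation}\label{eq:super}
\|p_F'\|_\infty\le1\quad\text{as soon as }\Delta\ge C .
\end{equation}

\subsection{Lata{\l}a's inequality and the derivatives of $F$}

\begin{theorem}[{\cite{Lat}, \cite[Theorem 1.3]{AW}}]\label{thm:latala}
Let $G$ be a standard Gaussian vector in $\R^d$ and let $Q$ be a polynomial of degree at most $q$. Put $A_j=\E[D^jQ(G)]$, and let $\JJ$ range over the partitions of $\{1,\dots,j\}$. For $p\ge2$ and $x>0$, with constants depending only on $q$,
\begin{gather*}
\|Q(G)-\E Q(G)\|_p\asymp\sum_{j=1}^q\sum_\JJ p^{|\JJ|/2}\|A_j\|_\JJ,\\
\P\bigl(|Q(G)-\E Q(G)|\ge x\bigr)\ge c\exp\Bigl(-C\min_{j,\JJ}\bigl(x/\|A_j\|_\JJ\bigr)^{2/|\JJ|}\Bigr).
\end{gather*}
\end{theorem}

For $Q=F$, we have $A_q=q!f$ and $A_j=0$ for $j<q$.

In the next lemma and in Section \ref{s:cumulants} we assume $\HH=\R^d$, so that $F$ is a polynomial. This loses no generality for the bounds \eqref{eq:FTheta} and \eqref{eq:cumulants} that are used elsewhere. Indeed, \eqref{eq:norms} is preserved when $f$ is projected on a finite-dimensional subspace. As the subspace increases, $K$ and all the moments of $F$ and $\Gamma$ converge.

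\begin{lemma}\label{lem:derivatives}
Let $\Delta\ge2$. For $1\le j\le q$ and $p\le\Delta^2$,
\begin{equation}\label{eq:inj}
\bigl\|\,\|D^jF\|_\inj\bigr\|_p\le C\Delta^{1-j}.
\end{equation}
For $2\le p\le\Delta^2/2$,
\begin{equation}\label{eq:FTheta}
\|F\|_{2p}\le C\sqrt p,\qquad\|\Theta\|_p\le C\sqrt p/\Delta .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $F$ follows from Theorem \ref{thm:latala} and \eqref{eq:norms}.

It suffices to prove \eqref{eq:inj} for $p=\Delta^2$. Let $X,G$ be independent standard Gaussian vectors, and set $Q_X(G)=F((X+G)/\sqrt2)$. The entries of $D^jF$ lie in $\WW_{q-j}$, so Mehler's formula gives
\[
\E_G[D^jQ_X(G)]=2^{-q/2}D^jF(X).
\]
The lower moment bound in Theorem \ref{thm:latala} then yields, for each fixed $X$,
\[
p^{j/2}\|D^jF(X)\|_\inj\le C\,\bigl(\E_G|Q_X(G)|^p\bigr)^{1/p}.
\]
Take the $L^p$ norm in $X$. The right-hand side becomes $C\|F\|_p\le C\Delta$, which proves \eqref{eq:inj}.

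Finally, the Maurey--Pisier inequality \cite{Pis} gives $\|\Theta\|_p\le C\sqrt p\,\|\,\|D\Gamma\|\,\|_p$. Since $\|D\Gamma\|\le2\|D^2F\|_\inj\|DF\|$, H\"older's inequality and \eqref{eq:inj} conclude the proof.
\end{proof}

\section{Overview of the proof}\label{s:overview}

For an integer $S\ge1$, consider the truncated Hermite expansion of the density of $F$ with respect to $\gamma$,
\[
g_S(y)=\sum_{j<S}\frac{\E[H_j(F)]}{j!}\,H_j(y).
\]
To describe an event of probability $e^{-x^2/2}$ with $x\approx c\Delta$, we need an absolute error of size $e^{-c\Delta^2}$. The first estimate provides one, with $S$ proportional to $\Delta^2$.

\begin{proposition}\label{prop:expansion}
Let $r$ be an integer with $1\le r\le\Delta^2/(10q)$. For all $h\in\mathcal C$ with $\|h\|_\infty\le1$ and bounded derivative,
\[
\Bigl|\E[h(F)]-\int h\,g_{5r}\dint\gamma\Bigr|\le\Bigl(\frac{C\sqrt r}{\Delta}\Bigr)^{r}\log\bigl(e+\|h'\|_\infty\bigr).
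\]
\end{proposition}

In the tail, the individual terms of $g_S$ can be very large and they cancel. To sum them we pass from Hermite moments to cumulants. The second estimate says that, up to the order $\Delta^2$, the cumulants behave as if $F$ had an exponential moment.

\begin{proposition}\label{prop:cumulants}
For $4\le s\le\Delta^2/2$,
\begin{equation}\label{eq:cumulants}
|\kappa_s|\le C^s\,s!\,\kappa_4\,\Delta^{4-s}.
\end{equation}
\end{proposition}

Two features of \eqref{eq:cumulants} matter. The factor is $s!$ rather than $s!^{q/2}$, which gives the full range $c\Delta$. The prefactor is $\kappa_4$, which explains why no cumulant beyond the fourth appears in Theorem \ref{thm:zones}.

Given the two propositions, $\phi g_S$ is a contour integral of $e^{z^2/2-zx+\psi(z)}$ up to an exponentially small error. The saddle point method then gives Theorem \ref{thm:main}.

\section{An expansion of growing order}\label{s:expansion}

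\subsection{An integration by parts formula}

The operator $L$ has finite spectrum on $\WW_{\le d}$, so its semigroup can be run backwards there. For $W=\sum_{k\le d}W_{(k)}$ with $W_{(k)}\in\WW_k$, we set $e^{-tL}W=\sum_ke^{kt}W_{(k)}$. Then
\begin{equation}\label{eq:backward}
\|e^{-tL}W\|_2\le e^{dt}\|W\|_2,\qquad t\ge0 .
\end{equation}
The next lemma is the integration by parts formula of \cite{MPS}, with this semigroup in place of their annihilating polynomial.

\begin{lemma}\label{lem:ibp}
Let $W\in\WW_{\le d}$, and let $\varphi\in\mathcal C$ have Hermite rank at least $k$, where $qk>d$. Then
\[
\E[\varphi(F)W]=\int_0^\infty\E\bigl[(P_{qt}\varphi)''(F)\;\Theta\;e^{-tL}W\bigr]\dint t .
\]
\end{lemma}

\begin{proof}
Put $\varphi_t=P_{qt}\varphi$ and $m(t)=\E[\varphi_t(F)e^{-tL}W]$. By the symmetry of $L$ and \eqref{eq:intertwine},
\[
m'(t)=\E\bigl[\bigl(q(\LL\varphi_t)(F)-L(\varphi_t(F))\bigr)e^{-tL}W\bigr]=-\E\bigl[\varphi_t''(F)\,\Theta\,e^{-tL}W\bigr].
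\]
Moreover $m(t)=O(e^{(d-qk)t})$ tends to $0$ as $t\to\infty$. Integrating $m'$ gives the formula.
\end{proof}

\subsection{Iteration}

Fix $r$ and $h$ as in Proposition \ref{prop:expansion}, and let $S=5r$. Write $h=\sum_ja_jh_j$ in $L^2(\gamma)$, so that $|a_j|\le1$. Put
\[
\varphi=h-\sum_{j<S}a_jh_j .
\]
The quantity to be bounded is $|\E[\varphi(F)]|$.

\begin{lemma}\label{lem:iteration}
One has
\[
|\E[\varphi(F)]|\le\Bigl(\frac{C\sqrt r}{\Delta}\Bigr)^r\int_0^\infty\frac{u^{r-1}}{(r-1)!}\,e^{4ru}\,\bigl\|(\partial^{2r}P_u\varphi)(F)\bigr\|_2\dint u .
\]
\end{lemma}

\begin{proof}
For $t_1,\dots,t_r>0$, define $\varphi_0=\varphi$, $W_0=1$ and
\[
\varphi_i=(P_{qt_i}\varphi_{i-1})'',\qquad W_i=\Theta\,e^{-t_iL}W_{i-1}.
\]
Then $\varphi_i$ has Hermite rank at least $5r-2i$, and $W_i\in\WW_{\le(2q-2)i}$. For $i<r$ we have $q(5r-2i)>(2q-2)i$. So Lemma \ref{lem:ibp} applies $r$ times and gives the iterated integral
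\[
\E[\varphi(F)]=\int_{(0,\infty)^r}\E[\varphi_r(F)W_r]\dint t_r\cdots\dint t_1 .
\]
Set $u=q(t_1+\dots+t_r)$. By the commutation relation,
\[
\varphi_r=\exp\Bigl(2q\sum_{i=1}^r(i-1)t_i\Bigr)\,\partial^{2r}P_u\varphi ,
\]
and the exponential factor is at most $e^{2ru}$.

It remains to bound $W_r$. Let $p=2qr+2$, which is at most $\Delta^2/2$, and let $p'=2+2/(qr)$. Then $1/p+1/p'=1/2$. For $W\in\WW_{\le2qr}$, H\"older's inequality, \eqref{eq:hyper} and \eqref{eq:FTheta} give
\[
\|\Theta W\|_2\le\|\Theta\|_p\Bigl(1+\frac2{qr}\Bigr)^{qr}\|W\|_2\le\frac{C\sqrt r}{\Delta}\,\|W\|_2 .
\]
Combining this with \eqref{eq:backward}, we obtain $\|W_r\|_2\le(C\sqrt r/\Delta)^re^{2ru}$. Now apply the Cauchy--Schwarz inequality and integrate over the simplices on which $u$ is constant.
\end{proof}

\subsection{Bounding the remainder}

Let $Y=Y(y)$ be as in Lemma \ref{lem:hermite}, and set $\omega(u)=\min\{1,\|h'\|_\infty\sqrt{2u}\}$.

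\begin{lemma}\label{lem:pointwise}
For $u>0$ and $y\in\R$,
\[
|\partial^{2r}P_u\varphi(y)|\le\sqrt{(2r)!}\,\Bigl[(S+2)\bigl(6e^{-u}Y\bigr)^S+(2u)^{-r}\omega(u)\mathbf 1_{\{u\le1\}}\Bigr].
\]
\end{lemma}

\begin{proof}
Put $\rho=e^{-u}$. We have $\partial^{2r}h_j=0$ for $j<2r$. For $j\ge2r$,
\[
\partial^{2r}h_j=\Bigl((2r)!\binom j{2r}\Bigr)^{1/2}h_{j-2r}.
\]
Since $\binom{j}{2r}\le2^j$, Lemma \ref{lem:hermite} gives
\begin{equation}\label{eq:term}
|a_j\,\partial^{2r}P_uh_j(y)|\le\sqrt{(2r)!}\,(3\rho Y)^j .
\end{equation}

Suppose first that $6\rho Y\le1$. Summing \eqref{eq:term} over $j\ge S$ gives the bound $2\sqrt{(2r)!}\,(3\rho Y)^S$.

Suppose next that $6\rho Y>1$. We treat $h$ and the subtracted polynomial separately. By \eqref{eq:term}, the polynomial contributes at most $S\sqrt{(2r)!}\,(6\rho Y)^S$. For $h$ we use \eqref{eq:mehler}, in which the constant $h(\rho y)$ may be subtracted from $h$. The Cauchy--Schwarz inequality gives
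\[
|\partial^{2r}P_uh(y)|\le\sqrt{(2r)!}\,(e^{2u}-1)^{-r}\omega(u).
\]
For $u\le1$ we have $(e^{2u}-1)^{-r}\le(2u)^{-r}$. For $u>1$ we have $(e^{2u}-1)^{-r}\le1\le(6\rho Y)^S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Since $2S=10r\le\Delta^2$, the bound \eqref{eq:FTheta} gives
\begin{equation}\label{eq:YF}
\|Y(F)^S\|_2\le C^r .
\end{equation}
Also $\sqrt{(2r)!}\le2^rr!$. By Lemma \ref{lem:pointwise}, the integral in Lemma \ref{lem:iteration} is therefore at most
\[
C^r\Bigl(\int_0^\infty u^{r-1}e^{-ru}\dint u+\int_0^1\omega(u)\frac{\dint u}{u}\Bigr)\le C^r\log(e+\|h'\|_\infty). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:density}
Let $\eta>0$ be small enough in terms of $q$, and let $r=\lfloor\eta^2\Delta^2\rfloor$. If $\Delta$ is large enough in terms of $q$ and $\eta$, then
\[
\|p_F-\phi\,g_{5r}\|_\infty\le e^{-r}.
\]
\end{corollary}

\begin{proof}
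We have $(\phi h_j)'=-\sqrt{j+1}\,\phi h_{j+1}$ and $\phi(y)Y(y)^S\le\phi(y)e^{5\sqrt r|y|}\le C^r$. Lemma \ref{lem:hermite} and \eqref{eq:YF} give $|\E[h_j(F)]|\le C^r$ for $j<S$. Together with \eqref{eq:super}, this shows that $\delta=p_F-\phi g_S$ is Lipschitz with constant $C_1^r$, where $C_1$ depends only on $q$.

Suppose that $|\delta(x)|>e^{-r}$ for some $x$, and put $\ell=e^{-r}C_1^{-r}/2$. On $[x-\ell,x+\ell]$ the function $\delta$ has constant sign and $|\delta|\ge e^{-r}/2$. Choose a smooth $h$ supported in this interval, with $0\le h\le1$, $\int h\ge\ell$ and $\|h'\|_\infty\le C/\ell$. Proposition \ref{prop:expansion} gives
\[
\tfrac14\,e^{-2r}C_1^{-r}\le Cr\,(C\eta)^r .
\]
This is false when $\eta$ is small enough.
\end{proof}

\section{Cumulants of high order}\label{s:cumulants}

\subsection{Networks}

A \emph{network} $G$ consists of finitely many vertices, each carrying $q$ legs. Some pairs of legs that belong to different vertices are joined into edges, and the resulting multigraph is required to be connected. The remaining legs are \emph{open}, and $G$ is \emph{closed} if there are none. Place a copy of $f$ at each vertex and contract along the edges. This defines a tensor $T_G$ indexed by the open legs.

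\begin{lemma}\label{lem:network}
Let $G$ be a network with $j$ vertices.
\begin{enumerate}[(a)]
\item If $G$ has an open leg, then $\|T_G\|\le\Delta^{1-j}$.
\item If $G$ has an open leg and $j\ge2$, then $\|T_G\|\le K\Delta^{2-j}$.
\item If $G$ is closed and $j\ge4$, then $|T_G|\le K^2\Delta^{4-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j=1$ this is $\|f\|\le1$. Let $j\ge2$ and let $v$ be a vertex with an open leg. Removing $v$ leaves networks $G_1,\dots,G_k$ with $j_1,\dots,j_k$ vertices, and each of them has an open leg.

Partition the legs of $v$ into $k+1$ blocks: the open ones, and for each $i$ those joined to $G_i$. Call this partition $\JJ$. Fix the indices of the open legs of $G$ that do not belong to $v$, and apply the definition of $\|f\|_\JJ$. Then square and sum over these indices. By \eqref{eq:norms},
\begin{equation}\label{eq:remove}
\|T_G\|\le\|f\|_\JJ\prod_{i=1}^k\|T_{G_i}\|\le\Delta^{-k}\prod_{i=1}^k\|T_{G_i}\| .
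\end{equation}
Since $k+\sum_i(j_i-1)=j-1$, (a) follows by induction.

(b) For $j=2$ we have $T_G=f\otimes_lf$ with $1\le l<q$. For $j\ge3$, we claim that $v$ can be chosen so that some $j_i$ is at least $2$. Suppose that all $j_i$ equal $1$ for a first choice of $v$. Then any other vertex $v'$ is joined only to $v$, and by fewer than $q$ edges. So $v'$ has an open leg, and removing it leaves a single network with $j-1\ge2$ vertices. This proves the claim. In \eqref{eq:remove}, use the induction hypothesis (b) for one component with $j_i\ge2$, and use (a) for the others.

(c) We first find a spanning tree that is not a star. Suppose that a spanning tree is a star with centre $v$. Two of its leaves must be adjacent in $G$, since otherwise $v$ would carry $q(j-1)$ legs. Reattaching one of these leaves to the other gives a spanning tree that is not a star.

Such a tree has an edge whose removal leaves two parts, each with at least two vertices. The corresponding networks $G',G''$ satisfy $T_G=\langle T_{G'},T_{G''}\rangle$. Apply (b) to both.
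\end{proof}

\subsection{Proof of Proposition \ref{prop:cumulants}}

There are about $s!^{q/2}$ closed networks on $s$ vertices, which is too many to sum Lemma \ref{lem:network}(c) over all of them. We expand along spanning trees only, and we use Lemma \ref{lem:network} on pieces of bounded size.

Let $T$ be a tree on $\{1,\dots,s\}$, and let $w\in[0,1]^{s-1}$ assign a weight to each of its edges. For $a\ne b$, let $w_{ab}$ be the smallest weight on the path from $a$ to $b$. There exist jointly Gaussian standard vectors $X_1,\dots,X_s$ in $\R^d$ with $\E[X_a\otimes X_b]=w_{ab}\,\mathrm{Id}$. Place the tensor $D^{\deg a}F(X_a)$ at each vertex $a$, and let $V_T$ be the scalar obtained by contracting along the edges of $T$. The forest formula \cite{BK,AR} gives
\begin{equation}\label{eq:trees}
\kappa_s=\sum_T\int_{[0,1]^{s-1}}\E_w[V_T]\dint w .
\end{equation}
Indeed, $\E[\prod_aF(X_a)]$ is a polynomial in the correlations $w_{ab}$, and differentiation in $w_{ab}$ acts as the contraction of $D_a$ with $D_b$. The forest formula writes $\E[F^s]$ as a sum over forests. Each term factorizes over the components of the forest, so the sum over trees is the cumulant.

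There are $s^{s-2}\le e^ss!$ trees. It is therefore enough to prove
\begin{equation}\label{eq:onetree}
|\E_w[V_T]|\le C^sK^2\Delta^{4-s}.
\end{equation}
We may assume that all degrees in $T$ are at most $q$, since otherwise $V_T=0$.

\medskip
\noindent\underline{Step 1: contractions of bounded size.} Consider a contraction of derivatives of $F$ along a tree with $j$ vertices, where $4\le j\le2q$. The derivatives may be evaluated at any of the points $X_a$, with repetitions allowed. Each $D^lF$ is a constant multiple of the multiple integral of $f$ in $q-l$ of its variables.

By Wick's formula, the expectation of the contraction is a sum over pairings of the remaining legs, with no pair inside a vertex. So it is a combination of at most $C$ closed networks on $j$ vertices, with coefficients bounded by $C$. By Lemma \ref{lem:network}(c), its modulus is at most $CK^2\Delta^{4-j}$.

If $T$ is a star, then $s\le q+1$, and this proves \eqref{eq:onetree}.

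\medskip
\noindent\underline{Step 2: the two ends of $T$.} Suppose that $T$ is not a star. Let $a$ and $b$ be the neighbours of the two endpoints of a longest path. Then $a\ne b$, and all the neighbours of $a$ except one are leaves. Call these leaves $a_1,\dots,a_{j_a-1}$, where $j_a=\deg a\in[2,q]$. Consider the vector
\[
U_a=D^{j_a}F(X_a)\bigl(DF(X_{a_1}),\dots,DF(X_{a_{j_a-1}}),\,\cdot\,\bigr).
\]
The scalar $\|U_a\|^2$ is a contraction along a tree with $2j_a$ vertices. By Step 1, $\E\|U_a\|^2\le CK^2\Delta^{4-2j_a}$. It is also a Gaussian polynomial of bounded degree, so all its moments are comparable, and
\begin{equation}\label{eq:Ua}
\bigl\|\,\|U_a\|\,\bigr\|_4\le CK\Delta^{2-j_a}.
\end{equation}
Define $j_b$ and $U_b$ in the same way. They satisfy the same bound.

\medskip
\noindent\underline{Step 3: the rest of $T$.} Delete the leaves attached to $a$ and $b$. In the remaining tree, $a$ and $b$ are leaves, and they carry the vectors $U_a$ and $U_b$. Let $I$ be the set of its other vertices. Then
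\[
|I|=s-j_a-j_b,\qquad\sum_{v\in I}(\deg v-1)=|I| .
\]
Contracting successively from the leaves gives
\[
|V_T|\le\|U_a\|\,\|U_b\|\prod_{v\in I}\|D^{\deg v}F(X_v)\|_\inj .
\]
Apply H\"older's inequality with exponent $4$ for the first two factors, and with exponent $2|I|\le\Delta^2$ for each of the others. By \eqref{eq:Ua} and \eqref{eq:inj},
\[
|\E_w[V_T]|\le CK^2\Delta^{4-j_a-j_b}\,C^{|I|}\Delta^{-|I|}.
\]
This is \eqref{eq:onetree}. Since $K^2\le C\kappa_4$, Proposition \ref{prop:cumulants} follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

Let $r=\lfloor\eta^2\Delta^2\rfloor$, $S=5r$ and $R=\sqrt r$. By Proposition \ref{prop:cumulants} and \eqref{eq:k4Delta}, there is $c_0>0$ such that, for complex $|z|\le c_0\Delta$,
\begin{equation}\label{eq:psi}
\Bigl|\psi(z)-\frac{\kappa_3}6z^3-\frac{\kappa_4}{24}z^4\Bigr|\le\frac{C\kappa_4|z|^5}{\Delta},\qquad|\psi''(z)|\le C\eps(|z|)\le\frac{C|z|}{\Delta}.
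\end{equation}
Fix $\eta$ so small that Corollary \ref{cor:density} holds, $10\eta\le c_0$, and
\begin{equation}\label{eq:small}
|\psi''(z)|\le10^{-4},\qquad\text{hence}\quad|\psi(z)|\le r/200,\qquad\text{for }|z|\le10R .
\end{equation}
From now on constants may depend on $\eta$, and $\Delta$ is large. Then $r\asymp\Delta^2$, so \eqref{eq:k4Delta} gives
\begin{equation}\label{eq:absorb}
e^{-br}\le C_b\,\kappa_4\quad\text{for each fixed }b>0 .
\end{equation}

\subsection{A contour integral}

\begin{lemma}\label{lem:contour}
For $|x|\le R$,
\[
p_F(x)=\frac1{2\pi i}\int_{x-4iR}^{x+4iR}e^{z^2/2-zx+\psi(z)}\dint z+O(e^{-r}).
\]
\end{lemma}

\begin{proof}
As formal power series,
\[
\sum_{j\ge0}\E[H_j(F)]\frac{z^j}{j!}=\exp\Bigl(\sum_{s\ge3}\kappa_s\frac{z^s}{s!}\Bigr).
\]
So $A(z)=\sum_{j<S}\E[H_j(F)]z^j/j!$ is a Taylor polynomial of $e^\psi$. Since $H_j(x)=\E[(x+iN)^j]$, we have $g_S(x)=\E[A(x+iN)]$.

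By \eqref{eq:small} and Cauchy's estimate, the $j$-th Taylor coefficient of $e^\psi$ has modulus at most $e^{r/200}(10R)^{-j}$. Hence
\[
|A(z)-e^{\psi(z)}|\le2e^{r/200}2^{-5r}\le e^{-3r}\qquad\text{for }|z|\le5R .
\]
For every $z$, the inequality $\log t\le t^2/2$ gives
\[
|A(z)|\le Se^{r/200}\max\Bigl(1,\frac{|z|}{10R}\Bigr)^{5r}\le Se^{r/200+|z|^2/40}.
\]
So the event $|N|>4R$ contributes $O(e^{-3r})$ to $\E[A(x+iN)]$. We obtain
\[
g_S(x)=\E\bigl[e^{\psi(x+iN)}\mathbf 1_{\{|N|\le4R\}}\bigr]+O(e^{-3r}).
\]
Multiply by $\phi(x)$, and note that $z^2/2-zx=-x^2/2-\xi^2/2$ for $z=x+i\xi$. Corollary \ref{cor:density} completes the proof.
\end{proof}

\subsection{The saddle point}

Let $|x|\le R$. By \eqref{eq:small}, the function $z\mapsto\psi(z)+(z-x)^2/2$ is strictly convex on $[-10R,10R]$. Its critical point $z_x$ solves $z_x+\psi'(z_x)=x$ and satisfies $|z_x-x|\le10^{-3}|x|$. Therefore
\[
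\Lambda(x)=\psi(z_x)+\tfrac12\psi'(z_x)^2,\qquad\Lambda'(x)=x-z_x=\psi'(z_x).
\]
With \eqref{eq:psi}, this gives
\begin{equation}\label{eq:Lprime}
|\Lambda'(x)|\le\min\bigl\{10^{-3}|x|,\ C|x|\,\eps(|x|)\bigr\}
\end{equation}
and $|\Lambda(x)-\psi(x)|\le Cx^2\eps(|x|)^2$. Since $\eps(|x|)\le C|x|/\Delta$, the last bound and \eqref{eq:psi} prove \eqref{eq:Lambda}.

Now move the contour in Lemma \ref{lem:contour} to the line $\operatorname{Re}z=z_x$. On the two horizontal pieces the integrand is at most $e^{-7r}$, by \eqref{eq:small}. At the point $z=z_x+i\xi$, the exponent equals
\[
-\frac{x^2}2+\Lambda(x)-\frac{\xi^2}2+B(\xi),\qquad B(\xi)=\psi(z_x+i\xi)-\psi(z_x)-i\xi\psi'(z_x).
\]
For $|\xi|\le4R$, the bounds \eqref{eq:small} and \eqref{eq:psi} give
\[
|B(\xi)|\le\xi^2/4,\qquad|B(\xi)|\le C\xi^2(1+|\xi|)^2\eps(1+|x|).
\]
Using $|e^B-1|\le|B|e^{|B|}$ and integrating in $\xi$, we find
\[
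p_F(x)=\phi(x)e^{\Lambda(x)}\bigl(1+O(\eps(1+|x|))\bigr)+O(e^{-r}).
\]
By \eqref{eq:Lprime}, $\phi(x)e^{\Lambda(x)}\ge c\,e^{-3r/4}$. So \eqref{eq:absorb} absorbs the last term, and
\begin{equation}\label{eq:density}
p_F(x)=\phi(x)e^{\Lambda(x)}\bigl(1+O(\eps(1+|x|))\bigr),\qquad|x|\le R .
\end{equation}

\subsection{From the density to the tail}

Let $0\le x\le y\le R$. By \eqref{eq:Lprime},
\[
|\Lambda(y)-\Lambda(x)|\le(y^2-x^2)\min\{10^{-3},\,C\eps(y)\}.
\]
Also $\eps(1+y)\le(1+y-x)^2\eps(1+x)$. Hence \eqref{eq:density} gives
\[
\bigl|e^{-\Lambda(x)}p_F(y)-\phi(y)\bigr|\le C\eps(1+x)\,\phi(x)\,(1+y-x)^2e^{-(y^2-x^2)/4}.
\]
The integral of the right-hand side over $y\ge x$ is at most
\[
C\eps(1+x)\frac{\phi(x)}{1+x}\le C\eps(1+x)\tail(x).
\]

It remains to handle $y>R$. Apply Markov's inequality and \eqref{eq:FTheta} with $p$ a small multiple of $r$. This gives $c_1\in(0,1/2)$ such that $\P(F>R)\le e^{-c_1r}$, and also $\tail(R)\le e^{-c_1r}$. Choose $c$ so small that $x\le c\Delta$ implies $x^2\le c_1r/2$. For such $x$, both $\tail(x)$ and $\tail(x)e^{\Lambda(x)}$ are bounded below by a constant times $e^{-c_1r/2}$. By \eqref{eq:absorb}, the two tails beyond $R$ contribute a relative error $O(\kappa_4)$. This proves \eqref{eq:main} and completes the proof of Theorem \ref{thm:main}. \qed

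\appendix

\section{Optimality of the range and of the error}\label{s:optimality}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
(a) Let $0\le x\le a\le c\Delta$, with $c$ small and $a$ large. Then $\eps(1+x)$ is small, and it is at most $4\eps(a)$. Theorem \ref{thm:main}, applied to $\pm F$, gives
\[
\log\frac{\P(\pm F>x)}{\tail(x)}=\pm\frac{\kappa_3}6x^3+\frac{\kappa_4}{24}x^4+O\Bigl(\Bigl(\frac a\Delta+\frac1{a^2}\Bigr)a^2\eps(a)\Bigr).
\]
Since $a^2\eps(a)=|\kappa_3|a^3+\kappa_4a^4$, the upper bound follows. For the lower bound, take $x=a$ and the sign for which $\pm\kappa_3\ge0$. The two main terms then add up to at least $a^2\eps(a)/24$, and the error is at most half of that.

(b) Let $\JJ$ attain the minimum in \eqref{eq:Delta}, and put $k=|\JJ|\ge2$. For $x\ge\Delta$,
\[
(x/\|f\|_\JJ)^{2/k}=x^2(\Delta/x)^{2-2/k}\le x\Delta .
\]
Apply the tail bound of Theorem \ref{thm:latala}. It extends to infinite-dimensional $\HH$ by approximation, because the set $\{y:|y|\ge x\}$ is closed.
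\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zones}]
Write $\Delta_n=\Delta(F_n)$.

(i) Suppose that $a_n=o(\Delta_n)$. By \eqref{eq:k4Delta}, $|\kappa_3|a_n^3+\kappa_4a_n^4=o(a_n^2)$. Proposition \ref{prop:optimal}(a) then shows that $(a_n)$ is a moderate deviation scale.

Conversely, suppose that $a_n\ge b\Delta_n$ along a subsequence, for some $b>0$. Along this subsequence, Proposition \ref{prop:optimal}(b) gives
\[
\liminf\,a_n^{-2}\log\P(|F_n|\ge ya_n)\ge-Cy/b\qquad\text{for }y\ge1/b .
\]
For large $y$ this is incompatible with the limit $-y^2/2$.

(ii) A normal scale is a moderate deviation scale, so by (i) we may assume that $a_n=o(\Delta_n)$. By Proposition \ref{prop:optimal}(a), $(a_n)$ is then a normal scale if and only if $|\kappa_3(F_n)|a_n^3+\kappa_4(F_n)a_n^4\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k4}]
If $\Delta$ is bounded, then $\kappa_4$ is bounded below by \eqref{eq:k4Delta}. The range of $x$ is then bounded and the claim is trivial.

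Otherwise, note that $\theta_q\le\min\{1/6,1/(4q-4)\}$. So \eqref{eq:k4Delta} shows that $x\le c\Delta$ and that $x^2\eps(x)$ is bounded. The estimate follows from \eqref{eq:main} and \eqref{eq:Lambda}. The same inequalities and Theorem \ref{thm:zones} show that every $a_n\to\infty$ with $a_n=o(\kappa_4(F_n)^{-\theta_q})$ is a normal scale.

For optimality, let $N_0,N_1,\dots$ be independent standard Gaussian variables, and let $Z_n=n^{-1/2}\sum_{i=1}^nh_q(N_i)$. For $q=2$, take $F_n=Z_n$. Then $\kappa_4\asymp1/n$ and $|\kappa_3|^{-1/3}\asymp n^{1/6}$. For $q\ge3$, take
\[
F_n=n^{-1/4}h_q(N_0)+(1-n^{-1/2})^{1/2}Z_n .
\]
Again $\kappa_4\asymp1/n$. The kernel has injective norm at least $cn^{-1/4}$, so $\Delta(F_n)\le Cn^{1/(4q-4)}$. In both cases Theorem \ref{thm:zones}(ii) shows that there are no other normal scales.
\end{proof}

\section{Hermite variations}\label{s:fbm}

\begin{proof}[Proof of Proposition \ref{prop:fbm}]
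In this proof, constants may also depend on $H$. Write $X_i=I_1(e_i)$ and $\varrho(i-j)=\langle e_i,e_j\rangle$. Since $H<1-\frac1{2q}$, the sum $\sum_k\varrho(k)^q$ is finite and positive. The kernel of $F_n$ is
\[
f=v_n^{-1}\sum_{i\le n}e_i^{\otimes q},\qquad v_n\asymp\sqrt n .
\]
Put $\Sigma(t)=\sum_{|k|<n}|\varrho(k)|^t$. Let $u\in\HH^{\otimes b}$ be a unit vector and let $p\ge2$. Young's convolution inequality and duality give
\begin{equation}\label{eq:young}
\bigl\|(\langle e_i^{\otimes b},u\rangle)_{i\le n}\bigr\|_{\ell^p}\le\Sigma(bp/2)^{1/p}.
\end{equation}
With $p=2$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:twoblock}
\|f\|_\JJ\le Cn^{-1/2}\bigl(\Sigma(b)\Sigma(q-b)\bigr)^{1/2}
\end{equation}
whenever $\JJ$ has a block of size $b<q$. Testing $f$ against $e_{\lfloor n/2\rfloor}^{\otimes q}$ gives $\|f\|_\inj\ge cn^{-1/2}$.

\medskip
\noindent\underline{Case $H\le1/2$.} Here $\varrho$ is summable, so $\|f\|_\JJ\asymp n^{-1/2}$ for all $\JJ$ with at least two blocks. Thus $\Delta\asymp n^{1/(2q-2)}$. Also $K\le Cn^{-1/2}$, so $\kappa_4\le C/n$ and $|\kappa_3|\le Cn^{-1/2}$. Moreover $\kappa_3=0$ when $q=3$. For every $q\ge3$, the minimum in Theorem \ref{thm:zones}(ii) therefore has the order of $\Delta$.

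\medskip
\noindent\underline{Case $H>1/2$.} Here $\varrho(k)\asymp(1+|k|)^{-\alpha}$, where $\alpha=2-2H$ lies in $(1/q,1)$ and $\alpha\ne2/q$. Let $u$ be the unit vector proportional to $\sum_{i\le n}e_i$. Then $\langle e_i,u\rangle\asymp n^{-\alpha/2}$ for all $i\le n$. Testing $f$ against $u^{\otimes q}$, and using the previous lower bound, gives $\|f\|_\inj\ge cn^{-\beta/2}$. Hence $\Delta\le Cn^{\beta/(2q-2)}$.

For the reverse inequality we need
\begin{equation}\label{eq:goal}
\|f\|_\JJ\le Cn^{-\beta(|\JJ|-1)/(2q-2)}\qquad\text{for }|\JJ|\ge2 .
\end{equation}
Suppose first that all blocks have size at most $q/2$. Use \eqref{eq:young} with $p=q/b$ for each block of size $b$, and then H\"older's inequality. This gives
\[
\|f\|_\JJ\le Cn^{-1/2}\Sigma(q/2)\le Cn^{-\beta/2},
\]
which implies \eqref{eq:goal}.

Suppose next that some block has size $b>q/2$. Then $|\JJ|-1\le q-b\le q-2$, and \eqref{eq:twoblock} gives
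\[
\|f\|_\JJ\le Cn^{-\min\{\beta,(q-b)\alpha\}/2}\log n .
\]
Since $\alpha<1$, we have $\alpha>\beta/(q-1)$. So both $\beta$ and $(q-b)\alpha$ are strictly larger than $\beta(|\JJ|-1)/(q-1)$, and \eqref{eq:goal} follows.
\end{proof}

\end{document}
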